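\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\nor}{\mathcal N}
\newcommand{\geu}{g_{euc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\\}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{rem}{\par\noindent{\bf Remark:}\\}{\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the rigidity estimates\\[1mm]
for nearly umbilical surfaces\\[2mm] in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\bf Abstract:}
De Lellis and M\"uller in $\R^3$, and Lamm and Sch\"atzle in $\R^n$, showed that
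a sphere of area $4\pi$ with $\|A^0\|_{L^2}$ below a certain threshold has a
conformal parametrization which is close to the identity of $S^2$ in $W^{2,2}$
and whose conformal factor is close to $1$ in $L^\infty$. Both distances are at
most a multiple of $\|A^0\|_{L^2}$. We give a short proof that needs no geometric
measure theory, no Hardy space estimates and no compactness argument. It rests on
an explicit two-point estimate, obtained from the monotonicity identity and from
Fourier series on circles. The proof covers the range $\|A^0\|_{L^2}^2<8\pi$ in
every codimension, with constants independent of $n$.
\end{quote}

\section{Introduction}\label{intro}

By Codazzi's theorem, round spheres are the only closed connected surfaces in
$\R^n$ all of whose points are umbilical. To discuss the stability of this
statement, let $\Sigma\subseteq\R^n$, $n\geq3$, be a closed, connected, smoothly
embedded surface with metric $g$, area measure $\mu$, second fundamental form $A$,
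mean curvature vector $H=\mathrm{tr}_gA$ and Gau\ss\ curvature $K$. Throughout,
\[
A^0:=A-\tfrac12Hg,\qquad \delta:=\|A^0\|_{L^2(\Sigma)} .
\]
For $n=3$ and $\mu(\Sigma)=4\pi$, De Lellis and M\"uller \cite{DM1} bounded the
$L^2$-distance from the shape operator to the identity by $C\delta$. For small
$\delta$ they also found a conformal parametrization within distance $C\delta$ of
the identity in $W^{2,2}$, and in \cite{DM2} they estimated its conformal factor in
$L^\infty$. In higher codimension, Lamm and Nguyen \cite{LN} proved
$W^{2,2}$-closeness without a rate. Lamm and Sch\"atzle \cite{LS} then obtained all
three linear estimates, the last two for spheres with
\begin{equation}\label{threshold}
\delta^2<2e(n):=
\begin{cases}
8\pi&\text{for }n=3,\\
16\pi/3&\text{for }n=4,\\
4\pi&\text{for }n\geq5 .
\end{cases}
\end{equation}
This article gives a new proof of their two theorems, in the following form. The
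letter $C$ denotes absolute constants, and $C(\tau)$ denotes constants depending
only on $\tau$. In particular, none of them depends on $n$.

\begin{theorem}\label{thm.funda}
Every closed, connected, smoothly embedded surface $\Sigma\subseteq\R^n$ of area
$4\pi$ carries a measurable unit normal field $\nor$ such that
\[
\|A-\nor g\|_{L^2(\Sigma)}\leq C\delta .
\]
Moreover
\[
\|K-1\|_{L^1(\Sigma)}\leq C(\delta+\delta^2).
\]
\end{theorem}

\begin{rem}
In the arXiv version of \cite{LS}, whose numbering we follow, Theorem 1.1 has
$C_n\delta^2$ on the right of the second estimate. That bound is false as
$\delta\to0$, as the ellipsoids in Appendix \ref{app} show. The proof in \cite{LS}
gives $C_n\delta$ for small $\delta$ and $C_n\delta^2$ otherwise, which is the
form stated here.
\end{rem}

\begin{theorem}\label{thm.round}
Let $\tau>0$, and let $\Sigma\subseteq\R^n$ be a smoothly embedded sphere of area
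$4\pi$ with $\delta^2\leq8\pi-\tau$. After a translation and a rotation, $\Sigma$
has a conformal parametrization $f:S^2\to\Sigma$, $f^*\geu=e^{2u}g_{S^2}$, with
\[
\|f-\id\|_{W^{2,2}(S^2)}+\|u\|_{L^\infty(S^2)}\leq C(\tau)\,\delta .
\]
Here $\id$ is the inclusion of the unit sphere $S^2\subseteq\R^3\times\{0\}$ into
$\R^n$.
\end{theorem}

\begin{rem}
Taking $\tau=2e(n)-\delta^2$ gives Theorem 1.2 of \cite{LS}. For $n\geq4$ our range
is larger than (\ref{threshold}), and we have not found this extension in the
literature. The number $8\pi$ cannot be raised for any $n$, because the example
noted in \cite{LS}, two spheres joined by a catenoidal neck, lies in $\R^3$.
\end{rem}

The proof in \cite{LS} has three parts. First $H$ is estimated by means of the
monotonicity formula, varifold compactness and Brakke's Lipschitz approximation.
Then $u$ is bounded by the Hardy space estimates of M\"uller and \v Sver\'ak
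\cite{MS}, with the energy constants of \cite{KS} and \cite{Sch}; this is the
source of (\ref{threshold}). Finally the parametrization is balanced and the
Liouville equation is linearized. Two later approaches are close to our subject.
Kuwert and Scheuer \cite{KSr} deduced the estimate for the shape operator in
$\R^3$ from the convergence theory of the Willmore flow, which does not control
the parametrization. Bi and Zhou \cite{BZ} extended the estimates for $f$ and $u$
to varifolds with nearly minimal Willmore energy, using their bi-Lipschitz
regularity theorem and the Hardy space bound for Jacobians.

We derive both theorems from one inequality, Proposition \ref{prop.two}: if
$\delta^2<8\pi$, then \emph{every} conformal parametrization $f:S^2\to\Sigma$
satisfies
\begin{equation}\label{two}
\left|\log\frac{|f(a)-f(b)|^2}{e^{u(a)+u(b)}\,|a-b|^2}\right|
\leq\frac{19\,\delta^2}{8\pi-\delta^2}
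\qquad\text{for all }a\neq b\text{ in }S^2 .
\end{equation}
This is a M\"obius invariant counterpart of the bi-Lipschitz estimate in
\cite{MS}, Theorem 4.3.1.

In \S\ref{mono}, we prove the smooth case of Simon's monotonicity identity
\cite{Sim}. In \S\ref{conf}, we send $f(a)$ to $0$ and $f(b)$ to $\infty$, which
turns $f$ into a conformal cylinder $F(t,\theta)$. The logarithm in (\ref{two})
then equals $\int(\psi-1)\dd t$, where $\psi(t)$ is the mean of
$\partial_t\log|F|$ over the circle at height $t$. The monotonicity identity gives
$s:=|\psi-1|\leq\delta^2/8\pi<1$. A Fourier expansion bounds $s(1-s)$ by the energy
on that circle, and integrating in $t$ yields (\ref{two}). In \S\ref{round}, we
read (\ref{two}) as saying that $f$, followed by a stereographic projection,
nearly preserves scalar products. Linear algebra then gives the
$L^\infty$-estimates, and an integration by parts gives the rest.

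Several ingredients have earlier sources. The use of the monotonicity identity and
of an inversion at a point of $\Sigma$ in this problem is due to \cite{LS}. So are
the idea of expanding the square in (\ref{square}) and the reduction of Theorem
\ref{thm.funda} to an estimate for $|H|$. A comparison sphere is also constructed
through an inversion in \cite{BZ}. Proposition \ref{prop.circle} is Hurwitz's proof
of the isoperimetric inequality \cite{Hur}, applied to a moving frame. Moving frames
were used to control conformal factors by H\'elein \cite{Hel}, and the link between
the isoperimetric inequality and Wente-type $L^\infty$-bounds is known, see
Topping \cite{Top}. No estimate from these works is assumed below. Besides
calculus, we use only the Gau\ss\ equation, the Gau\ss-Bonnet theorem, the
uniformization of spheres and Bochner's formula on $S^2$.

\section{The monotonicity identity}\label{mono}

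The Gau\ss\ equation and the Gau\ss-Bonnet theorem give
\begin{equation}\label{gauss}
K=\tfrac14|H|^2-\tfrac12|A^0|^2,\qquad
\W:=\frac14\int_\Sigma|H|^2\dd\mu=\frac{\delta^2}2+2\pi\chi(\Sigma).
\end{equation}
For $p\in\Sigma$ and $y\in\Sigma\setminus\{p\}$ we put
\[
Q_p(y):=\frac14H(y)+\frac{(y-p)^\perp}{|y-p|^2},
\]
where $\perp$ is the projection onto the normal space at $y$. Since $\Sigma$ is
smooth, $Q_p$ is bounded.

\begin{proposition}\label{prop.mono}
Let $D\subseteq\Sigma$ be open, with smooth boundary and outer conormal $\nu$, and
let $p\in\Sigma\setminus\partial D$. Then
\begin{equation}\label{flux}
\int_{\partial D}\partial_\nu\log|y-p|
=2\pi\,\mathbf 1_D(p)+\int_D\Big(2|Q_p|^2-\frac18|H|^2\Big)\dd\mu .
\end{equation}
In particular $\W\geq4\pi$, and if $\Sigma$ is a sphere, then
\begin{equation}\label{Q}
\int_\Sigma|Q_p|^2\dd\mu=\frac{\delta^2}8\qquad\text{for all }p\in\Sigma .
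\end{equation}
\end{proposition}

\begin{pf}
From $\Delta_g|y-p|^2=4+2\langle H,y-p\rangle$ we obtain, for $y\neq p$,
\[
\Delta_g\log|y-p|
=\frac{\langle H,y-p\rangle}{|y-p|^2}+\frac{2|(y-p)^\perp|^2}{|y-p|^4}
=2|Q_p|^2-\frac18|H|^2 .
\]
On the geodesic circle of radius $\varrho$ about $p$ we have
$y-p=\varrho\nu+O(\varrho^2)$, so the flux of $\nabla\log|y-p|$ through this circle
tends to $2\pi$ as $\varrho\to0$. The divergence theorem now gives (\ref{flux}).
For $D=\Sigma$ it reads $\int_\Sigma|Q_p|^2\dd\mu=\W/4-\pi$, and the other
assertions follow with (\ref{gauss}).
\end{pf}

\section{Conformal parametrization}\label{conf}

In this section $S^1=\R/2\pi\Z$, and a prime denotes the derivative in
$\theta\in S^1$. We begin with an inequality for a pair of closed curves.

\begin{proposition}\label{prop.circle}
Let $\alpha,\beta:S^1\to\R^m$ be smooth and pointwise orthonormal. Put
\[
\omega:=\langle\alpha',\beta\rangle,\qquad
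R_1:=\alpha'-\omega\beta,\qquad R_2:=\beta'+\omega\alpha,\qquad
\kappa:=\frac1{2\pi}\int_{S^1}\omega\dd\theta-1 .
\]
Then
\[
|\kappa|\,(1-|\kappa|)\leq\frac1{4\pi}\int_{S^1}\big(|R_1|^2+|R_2|^2\big)\dd\theta .
\]
\end{proposition}

\begin{pf}
The function $\phi(\theta):=\int_0^\theta(\omega-\kappa)$ increases by $2\pi$ over
a period. Hence $\xi:=e^{-i\phi}(\alpha-i\beta)/\sqrt2$ is a closed curve of unit
vectors in $\mathbb C^m$, and
\[
\xi'=i\kappa\,\xi+e^{-i\phi}(R_1-iR_2)/\sqrt2 .
\]
The last term is Hermitian orthogonal to $\xi$, because $R_1$ and $R_2$ are
orthogonal to $\alpha$ and $\beta$. Write $\xi=\sum_{k\in\Z}c_ke^{ik\theta}$.
Parseval's identity, applied to $\xi'\cdot\bar\xi$ and to $|\xi'|^2$, gives
\[
\sum_kk|c_k|^2=\kappa,\qquad
\sum_kk^2|c_k|^2=\kappa^2+\frac1{4\pi}\int_{S^1}\big(|R_1|^2+|R_2|^2\big)\dd\theta .
\]
The claim follows since $|k|\leq k^2$ for all integers $k$.
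\end{pf}

We apply this on the circles of a conformal cylinder. We would like $\alpha$ to be
the radial direction and $\beta$ its rotation by a right angle in the tangent
plane. As the radial direction need not be tangential, we first extend this
rotation to a complex structure on $\R^n\times\R^n$.

\begin{proposition}\label{prop.cyl}
Let $F:\R\times S^1\to\R^n\setminus\{0\}$ be a smooth conformal immersion with
second fundamental form $A_F$. Put $v:=\log|F|$ and
\[
\psi(t):=\frac1{2\pi}\int_{S^1}v_t(t,\theta)\dd\theta,\qquad s(t):=|\psi(t)-1| .
\]
Then for every $t$
\[
s(t)\big(1-s(t)\big)\leq\frac1{4\pi}\int_{\{t\}\times S^1}
\Big(3\,\frac{|F^\perp|^2}{|F|^4}+4|A_F|^2\Big)|F_\theta|^2\dd\theta .
\]
\end{proposition}

\begin{pf}
Fix $t$. The vectors $E_1:=F_t/|F_t|$ and $E_2:=F_\theta/|F_\theta|$ are
orthonormal. The rotation of the tangent plane and the normal projection are the
matrices
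\[
J:=E_2E_1^T-E_1E_2^T,\qquad P:=1-E_1E_1^T-E_2E_2^T .
\]
They satisfy $J^T=-J$, $J^2=P-1$ and $JP=PJ=0$. Therefore
\[
I:=\begin{pmatrix}J&-P\\ P&J\end{pmatrix}
\]
is skew-symmetric with $I^2=-1$, and so it is also orthogonal.

Let $B_j:=(E_j')^\perp$, so that $|B_1|^2+|B_2|^2\leq|A_F|^2|F_\theta|^2$. The
tangential parts of $E_1'$ and $E_2'$ cancel in the derivatives of $J$ and $P$,
which are
\[
J'=B_2E_1^T-B_1E_2^T+E_2B_1^T-E_1B_2^T,\qquad
P'=-\sum_{j=1}^2\big(B_jE_j^T+E_jB_j^T\big).
\]
Both matrices interchange the tangent space and the normal space. By the
Cauchy-Schwarz inequality on each of these spaces, their operator norms are at
most $|A_F||F_\theta|$.

Now define, with values in $\R^n\times\R^n$,
\[
\alpha:=(F/|F|,0),\qquad\beta:=I\alpha,\qquad X:=(F_\theta/|F|,0).
\]
Then $\alpha,\beta$ are orthonormal and $|I'\alpha|^2\leq2|A_F|^2|F_\theta|^2$. By
conformality $IX=(-F_t/|F|,0)$, hence
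\[
\langle X,\alpha\rangle=v_\theta,\qquad
\langle X,\beta\rangle=-\langle IX,\alpha\rangle=v_t,\qquad
\alpha'=X-v_\theta\alpha .
\]
In the notation of Proposition \ref{prop.circle}, we thus have $\omega=v_t$ and
$|\kappa|=s(t)$, and $R_1=X-v_\theta\alpha-v_t\beta$ is the component of $X$
orthogonal to $\alpha$ and $\beta$. Consequently
\[
|R_1|^2=\frac{|F_\theta|^2}{|F|^2}
\Big(1-\frac{\langle F,E_1\rangle^2+\langle F,E_2\rangle^2}{|F|^2}\Big)
=\frac{|F^\perp|^2}{|F|^4}\,|F_\theta|^2 .
\]
Finally $R_2=I'\alpha+I(\omega\beta+R_1)+\omega\alpha=I'\alpha+IR_1$, so
$|R_1|^2+|R_2|^2\leq3|R_1|^2+2|I'\alpha|^2$. Proposition \ref{prop.circle} gives
the claim.
\end{pf}

\begin{proposition}\label{prop.two}
Let $\Sigma\subseteq\R^n$ be a smoothly embedded sphere with $\delta^2<8\pi$. Then
(\ref{two}) holds for every conformal diffeomorphism $f:S^2\to\Sigma$, where
$f^*\geu=e^{2u}g_{S^2}$.
\end{proposition}

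\begin{pf}
Put $p:=f(a)$ and $q:=f(b)$. The inversion $\iota_q(y):=(y-q)/|y-q|^2$ is conformal
and satisfies
\[
|\iota_q(y)-\iota_q(\tilde y)|=\frac{|y-\tilde y|}{|y-q|\,|\tilde y-q|}.
\]
The map $x\mapsto\iota_b(x)-\iota_b(a)$ sends $S^2\setminus\{a,b\}$ conformally onto
a plane minus the origin. Writing its values as $e^{t+i\theta}$, we identify
$S^2\setminus\{a,b\}$ with $\R\times S^1$. Then $F:=\iota_q\circ f-\iota_q(p)$ is a
conformal immersion of $\R\times S^1$ into $\R^n\setminus\{0\}$. Let $v,\psi,s$ be
as in Proposition \ref{prop.cyl}. We have
\begin{equation}\label{tv}
t=\log\frac{|x-a|}{|x-b|\,|a-b|},\qquad
v=\log\frac{|f(x)-p|}{|f(x)-q|\,|p-q|}.
\end{equation}
As $f$ is conformal, $|f(x)-p|/|x-a|\to e^{u(a)}$ for $x\to a$, and likewise at $b$.
Hence, uniformly in $\theta$,
\[
\lim_{t\to-\infty}(v-t)=u(a)-2\log\frac{|p-q|}{|a-b|},\qquad
\lim_{t\to+\infty}(v-t)=-u(b).
\]
The mean of $v-t$ over $S^1$ has derivative $\psi-1$, so
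\begin{equation}\label{step1}
\left|\log\frac{|p-q|^2}{e^{u(a)+u(b)}|a-b|^2}\right|\leq\int_\R s\dd t .
\end{equation}

Next we bound $s$ pointwise. Let $D_t\subseteq\Sigma$ be the disc containing $p$
which is bounded by the image of $\{t\}\times S^1$. The flux of a gradient through
a curve is conformally invariant, so (\ref{flux}) and (\ref{tv}) give
\[
2\pi\psi(t)=2\pi+2\int_{D_t}|Q_p|^2\dd\mu-2\int_{D_t}|Q_q|^2\dd\mu .
\]
By (\ref{Q}), both integrals lie in $[0,\delta^2/8]$. Therefore
\begin{equation}\label{step2}
s(t)\leq\frac{\delta^2}{8\pi}<1\qquad\text{for all }t .
\end{equation}

It remains to compute the energies in Proposition \ref{prop.cyl}. The map
$y\mapsto\iota_q(y)-\iota_q(p)$ pulls $\geu$ back to $e^{2\lambda}\geu$ with
$\lambda=-2\log|y-q|$. In this metric the second fundamental form of $\Sigma$ is
\[
A-(D\lambda)^\perp g=A^0+2Q_q\,g ,
\]
where $D$ is the Euclidean gradient. Further, $F^\perp/|F|^2$ is the normal
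gradient along $F$ of the function $\log|\cdot|$. This function pulls back to
$\log|y-p|-\log|y-q|$ plus a constant, whose Euclidean normal gradient along
$\Sigma$ is $Q_p-Q_q$. The squared norms of both quantities scale by
$e^{-2\lambda}$, while area scales by $e^{2\lambda}$. With
$\mathrm d\mu_F=|F_\theta|^2\dd t\dd\theta$ and (\ref{Q}), we get
\begin{align*}
\int|A_F|^2\dd\mu_F&=\int_\Sigma\big(|A^0|^2+8|Q_q|^2\big)\dd\mu=2\delta^2,\\
\int\frac{|F^\perp|^2}{|F|^4}\dd\mu_F&=\int_\Sigma|Q_p-Q_q|^2\dd\mu\leq\frac{\delta^2}2 .
\end{align*}
Integrating Proposition \ref{prop.cyl} in $t$ and using (\ref{step2}), we arrive at
\[
\Big(1-\frac{\delta^2}{8\pi}\Big)\int_\R s\dd t
\leq\frac1{4\pi}\Big(\frac32+8\Big)\delta^2=\frac{19\,\delta^2}{8\pi}.
\]
Together with (\ref{step1}), this is (\ref{two}).
\end{pf}

\section{Closeness to a round sphere}\label{round}

We first choose the parametrization and estimate it in $L^\infty$.

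\begin{proposition}\label{prop.sup}
Under the assumptions of Theorem \ref{thm.round}, and after a translation and a
rotation, there is a conformal diffeomorphism $f:S^2\to\Sigma$,
$f^*\geu=e^{2u}g_{S^2}$, with
\[
\|f-\id\|_{L^\infty(S^2)}+\|u\|_{L^\infty(S^2)}\leq C(\tau)\,\delta .
\]
\end{proposition}

\begin{pf}
Put $\eps:=19\delta^2/\tau$, which bounds the right-hand side of (\ref{two}). We
claim that there are a round two-sphere $S\subseteq\R^n$ of some radius $r$ and a
conformal diffeomorphism $\Psi:S\to\Sigma$, $\Psi^*\geu=e^{2w}g_S$, with
\begin{equation}\label{claim}
|w|+r^{-1}|\Psi-\id_S|\leq\eta:=C(\sqrt\eps+\eps)\qquad\text{on }S .
\end{equation}
This implies the proposition. Indeed, $\eta\leq C(\tau)\delta$, and
$4\pi=\int_Se^{2w}$ gives $|\log r|\leq\eta$. After a rigid motion $S=rS^2$, and
then $f(x):=\Psi(rx)$ satisfies $|u|\leq2\eta$ and
$|f-\id|\leq r\eta+|r-1|\leq2\eta e^\eta$.

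Both $\delta$ and the claim are invariant under similarities. To prove the claim we
therefore drop the normalization of the area, and assume instead that $\Sigma$ has
diameter $2$ and contains two points $\pm p$ with $|p|=1$. By uniformization there
is a conformal diffeomorphism $f:S^2\to\Sigma$ with $f(\pm e_3)=\pm p$. A conformal
dilation of $S^2$ with fixed points $\pm e_3$ adds an arbitrary number to $u(e_3)$
and subtracts it from $u(-e_3)$, so we may assume that $u(e_3)=u(-e_3)$. Then
(\ref{two}) for $(a,b)=(e_3,-e_3)$ gives $|u(\pm e_3)|\leq\eps/2$. Next we use
(\ref{two}) for $(a,b)=(x,\pm e_3)$, together with the identities
\[
|f-p|^2+|f+p|^2=2(1+|f|^2),\qquad|x-e_3|^2+|x+e_3|^2=4 .
\]
Since $|f\pm p|\leq2$, this gives
\begin{equation}\label{factor}
\Big|u-\log\frac{1+|f|^2}2\Big|\leq\frac32\,\eps
\quad\text{and}\quad|f|^2\leq3\qquad\text{on }S^2 .
\end{equation}
In particular $|u|\leq\frac32\eps+\log2$ and $|f-\id|\leq3$. If $\eps\geq\eps_0$,
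where $\eps_0>0$ is an absolute constant to be chosen below, then (\ref{claim})
holds with $S=S^2$ and $\Psi=f$.

Now let $\eps<\eps_0$. The inverse stereographic projection
\[
\Phi:\R^n\to S^n,\qquad\Phi(y):=\frac{(2y,\,|y|^2-1)}{1+|y|^2},
\]
satisfies
\[
|\Phi(y)-\Phi(\tilde y)|^2=\frac{4|y-\tilde y|^2}{(1+|y|^2)(1+|\tilde y|^2)} .
\]
By (\ref{two}) and (\ref{factor}), the map $G:=\Phi\circ f$ obeys
\[
e^{-4\eps}|a-b|^2\leq|G(a)-G(b)|^2\leq e^{4\eps}|a-b|^2 .
\]
As all these points are unit vectors, it follows that
\[
\big|\langle G(a),G(b)\rangle-\langle a,b\rangle\big|\leq C\eps
\qquad\text{for all }a,b\in S^2 .
\]
For small $\eps_0$, the Gram-Schmidt process turns $G(e_1),G(e_2),G(e_3)$ into
orthonormal vectors $l_1,l_2,l_3\in\R^{n+1}$ with $|l_j-G(e_j)|\leq C\eps$. Then
$|\langle G(x),l_j\rangle-x_j|\leq C\eps$, and the isometric map
$L(x):=\sum_jx_jl_j$ from $S^2$ into $S^n$ satisfies
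\[
|G(x)-L(x)|^2=2-2\sum_{j=1}^3x_j\langle G(x),l_j\rangle\leq C\eps .
\]
The last coordinate of $G$ is at most $1/2$, because $|f|^2\leq3$. For small
$\eps_0$, that of $L$ is therefore at most $3/4$. On the part $\{h\leq3/4\}$ of
$S^n$, the map $\Phi^{-1}(y,h)=y/(1-h)$ is Lipschitz with an absolute constant. So
$f_0:=\Phi^{-1}\circ L$ satisfies
\[
|f-f_0|\leq C\sqrt\eps .
\]
Since stereographic projection is conformal and takes spheres missing the pole to
spheres, $f_0$ is a conformal diffeomorphism from $S^2$ onto a round sphere $S$,
with
\[
f_0^*\geu=e^{2u_0}g_{S^2},\qquad u_0=\log\frac{1+|f_0|^2}2 .
\]
From $e^{u_0}\geq1/2$ we see that $S$ has radius $r\geq1/2$, and (\ref{factor})
gives $|u-u_0|\leq\frac32\eps+|f-f_0|\leq C\sqrt\eps$. Hence (\ref{claim}) holds
for $\Psi:=f\circ f_0^{-1}$, for which $w=(u-u_0)\circ f_0^{-1}$.
\end{pf}

The derivatives of $f$ are now controlled by an exact identity. In the next
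proposition, integrals, norms and derivatives refer to $g_{S^2}$, and we write $H$
for $H\circ f$.

\begin{proposition}\label{prop.w22}
The map $f$ of Proposition \ref{prop.sup} satisfies
\[
\|e^u(H+2\,\id)\|_{L^2(S^2)}+\|f-\id\|_{W^{2,2}(S^2)}\leq C(\tau)\,\delta .
\]
\end{proposition}

\begin{pf}
Put $\varphi:=f-\id$. We have $\Delta f=e^{2u}H$ and $\Delta\,\id=-2\,\id$. Both $f$
and $\id$ are conformal with area $4\pi$, so
$\int|\nabla f|^2=\int|\nabla\id|^2=8\pi$. Therefore
\[
\int\langle H,\id\rangle e^{2u}=-\int\langle\nabla f,\nabla\id\rangle
=-8\pi+\frac12\|\nabla\varphi\|_{L^2}^2 .
\]
Moreover $\int|H|^2e^{2u}=16\pi+2\delta^2$ by (\ref{gauss}), and
$\int|\id|^2e^{2u}=4\pi$. Expanding the square, we find
\begin{equation}\label{square}
\int|H+2\,\id|^2e^{2u}=2\delta^2+2\|\nabla\varphi\|_{L^2}^2 .
\end{equation}
Since $\Delta\varphi=e^{2u}(H+2\,\id)+2(1-e^{2u})\,\id$, Proposition \ref{prop.sup}
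and (\ref{square}) yield
\begin{equation}\label{lap}
\|\Delta\varphi\|_{L^2}\leq C(\tau)\big(\delta+\|\nabla\varphi\|_{L^2}\big).
\end{equation}
Using Proposition \ref{prop.sup} once more,
\[
\|\nabla\varphi\|_{L^2}^2\leq\|\varphi\|_{L^2}\|\Delta\varphi\|_{L^2}
\leq C(\tau)\,\delta\,\big(\delta+\|\nabla\varphi\|_{L^2}\big),
\]
and hence $\|\nabla\varphi\|_{L^2}\leq C(\tau)\delta$. We insert this into
(\ref{square}) and (\ref{lap}). Bochner's formula
$\int|\nabla^2\varphi|^2=\int|\Delta\varphi|^2-\int|\nabla\varphi|^2$ then completes
the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.round}]
Combine Propositions \ref{prop.sup} and \ref{prop.w22}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.funda}]
Put $m:=\frac12|H|-1$. We show that
\begin{equation}\label{mean}
\|m\|_{L^2(\Sigma)}\leq C\delta .
\end{equation}
If $\delta\leq1$, then $\W\geq4\pi$ and (\ref{gauss}) force $\chi(\Sigma)>1$, so
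$\Sigma$ is a sphere. As $|m\circ f|\leq\frac12|H\circ f+2\,\id|$, Proposition
\ref{prop.w22} with $\tau=7\pi$ gives (\ref{mean}). If $\delta>1$, then
(\ref{gauss}) and $\chi(\Sigma)\leq2$ give
$\int_\Sigma m^2\dd\mu\leq\W+4\pi\leq8\pi+\delta^2/2\leq C\delta^2$.

Let $\nor:=H/|H|$ where $H\neq0$, and let $\nor$ be any measurable unit normal
field elsewhere. Then, pointwise,
\[
|A-\nor g|^2=|A^0|^2+2m^2,\qquad K-1=2m+m^2-\tfrac12|A^0|^2 .
\]
Both estimates follow from (\ref{mean}) and the Cauchy-Schwarz inequality.
\end{pf}

\appendix
\section{Ellipsoids}\label{app}

\begin{proposition}
There is no constant $C_n$ such that $\|K-1\|_{L^1(\Sigma)}\leq C_n\delta^2$ holds
for all smoothly embedded spheres $\Sigma\subseteq\R^n$ of area $4\pi$.
\end{proposition}

\begin{pf}
Let $\Sigma_t\subseteq\R^3\subseteq\R^n$ be the ellipsoid with semi-axes
$1,1,1+t$, rescaled to area $4\pi$ and parametrized linearly over $S^2$. Its
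metric and curvatures depend smoothly on $t$, and $\Sigma_0=S^2$. Hence
$\delta=O(|t|)$ and $K_t=1+tk+O(t^2)$ uniformly, with a smooth function $k$ on
$S^2$. The value of $K_t$ at the poles is $(1+t)^4$ times its value on the equator,
so $k$ does not vanish identically. Thus $\|K_t-1\|_{L^1(\Sigma_t)}\geq c|t|$ for
some $c>0$ and all small $t$, whereas $\delta^2=O(t^2)$.
\end{pf}

\end{document}
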